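# A SHORT PROOF OF COEXISTENCE FOR THE MULTITYPE CONTACT PROCESS ON A TREE

Claude

*Autonomous unpublished manuscript*

Cox and Schinazi proved that two competing contact processes on a regular tree coexist when both birth rates lie in the weak survival interval, and that the process then converges from every configuration which is constant on distant sectors. We give a short pathwise proof of their full theorem, with no ancestor process and no quantitative estimate for the contact process. We also show by example that their statements about larger birth rates fail on trees.

## 1. Introduction and results

Let $\mathbb T_d$, $d\ge2$, be the regular tree of degree $d+1$, with graph distance $|x-y|$ and adjacency $x\sim y$. Neuhauser's multitype contact process [9] is the Feller process $\xi_t$ on $\{0,1,2\}^{\mathbb T_d}$ in which, for $i=1,2$, the state of a site $x$ changes

$$
i\to0\ \text{ at rate }1,\qquad 0\to i\ \text{ at rate }\lambda_i\,|\{y\sim x:\xi(y)=i\}|. \tag{1.1}
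$$

State 0 stands for a vacant site, and we put ${}^i\xi=\{x:\xi(x)=i\}$. On $\mathbb Z^d$, types with different birth rates cannot coexist in equilibrium [2, 8, 9]. Cox and Schinazi [1] discovered that on a tree they can.

Their result is stated in terms of the single-type contact process $\zeta^x_t$ with birth rate $\lambda$ and initial state $\{x\}$, for which [5] is a general reference. Set

$$
\alpha(\lambda)=P(\zeta_t^x\ne\varnothing\text{ for all }t),\qquad
\beta(\lambda)=P(x\in\zeta_t^x\text{ for arbitrarily large }t).
$$

Both functions are nondecreasing. The critical values $\lambda_*=\inf\{\lambda:\alpha(\lambda)>0\}$ and $\lambda^*=\inf\{\lambda:\beta(\lambda)>0\}$ are known to satisfy $0<\lambda_*<\lambda^*<\infty$, and

$$
\alpha(\lambda)>0\quad\text{and}\quad\beta(\lambda)=0\qquad\text{for }\lambda\in(\lambda_*,\lambda^*]. \tag{1.2}
$$

In the open interval, (1.2) is immediate from the definitions. The endpoint statement $\beta(\lambda^*)=0$, which [1] also takes as known, is due to Zhang [12].

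Fix a root $\mathcal O$ and let $B_K=\{x:|x-\mathcal O|\le K\}$. The *sector* $S(y)$ consists of $y$ and all its descendants, so the components of $\mathbb T_d\setminus B_K$ are finitely many sectors. Let $\Xi_0$ be the set of configurations which, for some $K$, are constant on each of these components. Here is the main theorem of [1], with $\Rightarrow$ denoting weak convergence.

**THEOREM 1** (Cox and Schinazi). *Let $\lambda_1,\lambda_2\in(\lambda_*,\lambda^*]$.*

(i) *If $\xi_0\equiv i$ on some sector, then $\liminf_{t\to\infty}P(\xi_t(x)=i)>0$ for every site $x$.*

(ii) *For each $\eta\in\Xi_0$ there is an invariant measure $\nu_\eta$ such that $\xi_t\Rightarrow\nu_\eta$ as $t\to\infty$ when $\xi_0=\eta$.*

(iii) *Let $\eta\in\Xi_0$. If ${}^i\eta$ is infinite, then ${}^i\xi$ is infinite for $\nu_\eta$-almost every $\xi$. If $\eta\equiv i$ on $S(y)$ and $j\notin\{0,i\}$, then $\nu_\eta(\xi(x)=j)\to0$ as $x\to\infty$ within $S(y)$.*

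(iv) *Let $\eta,\eta'\in\Xi_0$. If they differ at only finitely many sites, then $\nu_\eta=\nu_{\eta'}$. If they take different constant values on some sector, then $\nu_\eta\ne\nu_{\eta'}$.*

In particular, if $\eta\in\Xi_0$ has a sector of 1's and a sector of 2's, then $\nu_\eta$ is an equilibrium with infinitely many individuals of each type.

The only earlier proof we know is the original one, most of which is devoted to (ii). It constructs a version of Neuhauser's ancestor process, whose states are ordered lists of labeled sites. It then integrates over the last time this process meets $B_K$, sums over the possible lists and over partitions of their supports, and passes to the limit term by term. This is done first for one site and then for several. The other parts use an exponential bound on hitting probabilities, Theorem I.4.65 of [5].

We instead start the process at time $-t$ and observe it at time 0, as in the coupling from the past of Propp and Wilson [11]. For large $t$, the state observed at a site is a fixed function of finitely many variables, each of which changes at most once as $t$ grows. So it converges almost surely. We never need to know what the function is, which removes the ancestor process, and joint convergence at several sites is automatic. The exponential bound is replaced by an elementary out-and-back argument of a familiar kind. We keep from [1] the observation that the dual is eventually trapped in sectors, together with the outline of the arguments for (i), (iii) and (iv).

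Theorems 2–4 of [1] concern the range $\lambda_2>\lambda_1\vee\lambda^*$. Each implies that, under its hypotheses, $P(\xi_t(x)=1)\to0$ whenever there are infinitely many 2's initially. On $\mathbb Z^d$ this is true, and Mountford, Barrios Pantoja and Valesin [8] prove complete convergence there. On trees those three theorems do not hold as stated, because of the following result. It plays no part in the proof of Theorem 1.

**THEOREM 2.** *Let $d\ge6$ and $\frac1{d-1}<\lambda_1\le\lambda_2\le\frac{d-1}{2\sqrt d}\lambda_1$. Fix $y\ne\mathcal O$, and let $\xi_0$ equal 1 on $S(y)$ and 2 elsewhere. Then for all $x\in S(y)$ and $t\ge0$,*

$$
P(\xi_t(x)=1)\ \ge\ 1-\frac1{(d-1)\lambda_1}-d^{-|x-y|/2}. \tag{1.3}
$$

For $d\ge6$ we have $d-1>2\sqrt d$, and it is known that $\lambda^*\ge1/(2\sqrt d)$ (see [10] or Section I.4 of [5]). We may therefore take any $\lambda_1\ge\lambda^*$ and $\lambda_2=\frac{d-1}{2\sqrt d}\lambda_1>\lambda_1$. For $x$ far from $y$, (1.3) then contradicts Theorem 2 of [1]. It also contradicts Theorem 3 there if $\lambda_1>\lambda^*$, and Theorem 4 if $\lambda_1=\lambda^*$. (The convergence hypothesis of the latter follows from Theorem 1(ii), applied to a configuration without 2's.) The example was suggested by the biased voter model on a tree, where a small advantage is likewise not enough to win locally [6, 7].

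Section 2 sets up the graphical construction. Theorems 1 and 2 are proved in Sections 3 and 4.

## 2. Construction and duality

Theorem 1 is symmetric in the two types, so we take $\lambda_1\le\lambda_2$. We use Harris' construction [4], with independent Poisson processes on the whole time axis $\mathbb R$. Each site receives *death marks* at rate 1. Each ordered pair of neighbors receives *plain arrows* at rate $\lambda_1$ and *2-arrows* at rate $\lambda_2-\lambda_1$.

A death mark empties its site. A plain arrow pointing to a vacant site copies onto it the state at the tail of the arrow. A 2-arrow does the same, but only if that state is 2. By the *marks at $x$* we mean the death marks at $x$ and the arrows pointing to $x$.

For $s\le t$, a *path* from $(y,s)$ to $(x,t)$ is a right-continuous step function $\gamma:[s,t]\to\mathbb T_d$ from $y$ to $x$ which jumps only along arrows and meets no death mark during $(s,t]$. Let $D_{s,t}(x)$ be the set of $y$ for which such a path exists. By comparison with a Yule process, almost surely only finitely many sites can reach a given site within a bounded time interval, even if deaths are ignored. Hence the sets $D_{s,t}(x)$ are finite. Moreover, the rules above define, simultaneously for all $s\le t$ and $\eta$, the configuration $\Phi_{s,t}\eta$ reached at time $t$ from $\eta$ at time $s$. These maps satisfy $\Phi_{r,t}=\Phi_{s,t}\circ\Phi_{r,s}$, and $\xi_t=\Phi_{0,t}\xi_0$ has the rates (1.1).

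We need two properties of the maps. The first is that

$$
\eta=\eta'\text{ on }D_{s,t}(x)\quad\text{implies}\quad(\Phi_{s,t}\eta)(x)=(\Phi_{s,t}\eta')(x). \tag{2.1}
$$

Indeed, the two processes agree on $D_{r,t}(x)$ at each time $r\in[s,t]$, by induction over the finitely many marks involved. A death mark at a site of $D_{r,t}(x)$ makes both states 0. If an arrow points to such a site, then both of its ends belong to $D_{r-,t}(x)$, so it has the same effect in both processes.

The second property concerns the constant configurations $\mathbf i\equiv i$. For $i=1,2$, the process started from $\mathbf i$ has a single type. Thus $(\Phi_{s,t}\mathbf i)(x)=i$ exactly when some path leads from time $s$ to $(x,t)$, using only plain arrows if $i=1$. Consequently, including the trivial case $i=0$,

$$
(\Phi_{s,t}\mathbf i)(x)\in\{0,i\},\ \text{ and it changes at most once as }s\downarrow-\infty. \tag{2.2}
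$$

Now define, for $t\ge0$,

$$
X^\eta_t=\Phi_{-t,0}\,\eta,\qquad D^x_t=D_{-t,0}(x).
$$

For each fixed $t$, $X_t^\eta$ has the law of $\xi_t$ started from $\eta$. By time reversal, the *dual* $(D_t^x)_{t\ge0}$ is a (left-continuous) contact process with birth rate $\lambda_2$ started from $\{x\}$. Using only plain arrows gives one with birth rate $\lambda_1$. Therefore, with $\alpha_0=1$ and $\alpha_i=\alpha(\lambda_i)$ for $i=1,2$,

$$
P(X_t^{\mathbf i}(x)=i\text{ for all }t\ge0)=\alpha_i. \tag{2.3}
$$

## 3. Proof of Theorem 1

By (1.2), every $\alpha_i$ is positive and the following lemma applies to the dual.

**LEMMA 1.** *Suppose $\lambda>0$ and $\beta(\lambda)=0$.*

(a) *For each finite set $F$, almost surely $\zeta_t^x\cap F=\varnothing$ for all large $t$.*

(b) *Let $u(n)=P(y\in\zeta_t^x\text{ for some }t)$, where $|x-y|=n$. Then $u(n)\to0$ as $n\to\infty$.*

**PROOF.** The Markov property at time 1 and monotonicity in the initial set give

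$$
0=\beta(\lambda)\ge P(x\in\zeta_1^y)\,P(y\in\zeta_t^x\text{ for arbitrarily large }t).
$$

The first factor is positive, and (a) follows.

For (b), let $\tau_y$ be the first time that $y\in\zeta_t^x$. After reaching $y$, the process goes on to visit $x$ with probability at least $u(n)$, by the strong Markov property and monotonicity. So

$$
P(x\in\zeta_t^x\text{ for some }t\ge T)\ \ge\ P(T\le\tau_y<\infty)\,u(n)\ \ge\ u(n)^2-P(\tau_y<T).
$$

Only finitely many sites are visited by time $T$, so $P(\tau_y<T)\to0$ as $n\to\infty$. Thus $\limsup_n u(n)^2$ is at most the left side, which tends to $\beta(\lambda)=0$ as $T\to\infty$. $\square$

From now on $u$ refers to $\lambda=\lambda_2$.

**PROOF OF THEOREM 1(i).** Let $\xi_0=\eta$ be any configuration with $\eta\equiv i$ on $S(y)$, and let $x\in S(y)$. The dual from $x$ cannot leave $S(y)$ without visiting $y$. Hence, by (2.1),

$$
X_t^\eta(x)=X_t^{\mathbf i}(x)\text{ for all }t\qquad\text{on the event }\{y\notin D_t^x\text{ for all }t\}. \tag{3.1}
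$$

This event has probability $1-u(|x-y|)$. Let $E(x,y)$ be its intersection with the event in (2.3), and fix $n$ with $u(n)\le\alpha_i/2$. Then

$$
X_t^\eta(x)=i\text{ for all }t\text{ on }E(x,y),\qquad P(E(x,y))\ge\alpha_i/2\ \text{ if }|x-y|=n. \tag{3.2}
$$

So there is a site $x_0$ with $P(\xi_t(x_0)=i)\ge\alpha_i/2$ for all $t$.

Now let $x$ be arbitrary, and let $x_0,x_1,\dots,x_m=x$ be the geodesic from $x_0$ to $x$. Consider the event that the marks at these sites during $(t,t+1]$ are exactly the following: for $k=1,\dots,m$ in turn, a death at $x_k$ and then a plain arrow from $x_{k-1}$ to $x_k$. This event is independent of $\xi_t$, its probability $c>0$ does not depend on $t$, and it forces $\xi_{t+1}(x)=\xi_t(x_0)$. Thus $P(\xi_{t+1}(x)=i)\ge c\alpha_i/2$ for all $t$. $\square$

**PROOF OF THEOREM 1(ii).** Let $\eta$ be constant on each component of $\mathbb T_d\setminus B_K$, and fix $x$. We claim that, almost surely, $X_t^\eta(x)$ is constant for all large $t$.

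By Lemma 1(a), for almost every realization of the marks there is a $T$ such that $D_t^x\cap B_K=\varnothing$ for all $t\ge T$. Fix the realization and $T$. For $t\ge T$,

$$
X_t^\eta(x)=\big(\Phi_{-T,0}(\Phi_{-t,-T}\,\eta)\big)(x).
$$

By (2.1), this is a function, not depending on $t$, of the finitely many values

$$
(\Phi_{-t,-T}\,\eta)(z),\qquad z\in D_T^x. \tag{3.3}
$$

Take $z\in D_T^x$ and put $i=\eta(z)$. Every path ending at $(z,-T)$ can be continued to $(x,0)$, so it avoids $B_K$ by the choice of $T$. It therefore stays in the component of $\mathbb T_d\setminus B_K$ containing $z$, where $\eta\equiv i$. By (2.1), the value in (3.3) equals $(\Phi_{-t,-T}\,\mathbf i)(z)$, and by (2.2) it changes at most once as $t$ increases. This proves the claim.

Since there are countably many sites, $X_t^\eta$ converges almost surely in the product topology to a configuration $X^\eta_\infty$. Let $\nu_\eta$ be its law. Then $\xi_t\Rightarrow\nu_\eta$, and $\nu_\eta$ is invariant by the Feller property. $\square$

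**PROOF OF THEOREM 1(iii).** If $\eta\in\Xi_0$ and ${}^i\eta$ is infinite, then $\eta\equiv i$ on some sector. Since $d\ge2$, that sector contains infinitely many disjoint sectors $S(y_k)$. Choose $x_k\in S(y_k)$ with $|x_k-y_k|=n$, where $n$ is as in (3.2). Until it visits $y_k$, the dual from $x_k$ uses only marks at sites of $S(y_k)$. These marks thus determine $E(x_k,y_k)$, so the events $E(x_k,y_k)$ are independent. By (3.2) and the second Borel–Cantelli lemma, almost surely $X_\infty^\eta(x_k)=i$ for infinitely many $k$.

Next, suppose $\eta\equiv i$ on $S(y)$ and $x\in S(y)$. From (3.1), (2.2) and (2.3),

$$
\nu_\eta(\xi(x)=i)\ge\alpha_i-u(|x-y|),\qquad
\nu_\eta(\xi(x)\notin\{0,i\})\le u(|x-y|). \tag{3.4}
$$

The second bound and Lemma 1(b) give the remaining assertion. $\square$

**PROOF OF THEOREM 1(iv).** Suppose $\eta=\eta'$ outside a finite set. By Lemma 1(a), each dual eventually avoids that set, so $X_\infty^\eta=X_\infty^{\eta'}$ almost surely by (2.1).

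Suppose instead that $\eta\equiv i$ and $\eta'\equiv j\ne i$ on $S(y)$. Exchanging $\eta$ and $\eta'$ if necessary, we may assume $i\ne0$. For $x\in S(y)$ far enough from $y$, (3.4) gives

$$
\nu_{\eta'}(\xi(x)=i)\le u(|x-y|)<\alpha_i-u(|x-y|)\le\nu_\eta(\xi(x)=i).
$$

Hence $\nu_\eta\ne\nu_{\eta'}$, and Theorem 1 is proved. $\square$

## 4. Proof of Theorem 2

A 2 can be born only on a vacant site, and vacant sites are rare when the birth rates are large. We exploit this by bounding the probability that one site holds a 2 while a given set is vacant. Put

$$
\theta=\frac1{(d-1)\lambda_1}<1,\qquad w(A)=\theta^{|A|},\qquad h(x)=d^{-|x-y|/2}.
$$

Weights of these two kinds are standard in bounds on $\lambda_*$ and $\lambda^*$; see [10] and Section I.4 of [5].

**PROOF OF THEOREM 2.** Erase the marks at sites outside $B_K$, so that those sites keep their initial, nonzero states. For fixed $x$ and $t$, this almost surely leaves $\xi_t(x)$ unchanged once $K$ is large. It therefore suffices to prove (1.3) for the resulting finite Markov chain, whose generator we call $\mathcal L$.

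We will use the following comparison principle. Suppose that $g_0(k)\le0$ for all indices $k$, and that $g_t(k)\le0$ for all $t$ when $k$ is outside a finite set $J$. Suppose also that for $k\in J$,

$$
g_t'(k)\le\sum_l m(k,l)\,g_t(l),
$$

where the sum is finite and $m(k,l)\ge0$ for $l\ne k$. Then $g_t\le0$ for all $t$. To see this, drop the terms with $l\notin J$ and apply variation of constants, noting that $e^{tM}$ has nonnegative entries for $M=(m(k,l))_{k,l\in J}$.

For functions $f$ of a finite set $A$, define

$$
Qf(A)=\sum_{a\in A}\big[f(A\setminus\{a\})-f(A)\big]+\lambda_1\sum_{a\in A}\sum_{z\sim a}\big[f(A\cup\{z\})-f(A)\big].
$$

At least $(d-1)|A|$ edges join $A$ to its complement, so

$$
Qw(A)\le(1-\theta)\,w(A)\,|A|\,\big[\theta^{-1}-(d-1)\lambda_1\big]=0. \tag{4.1}
$$

Let $V(A)$ be the indicator that $\xi\equiv0$ on $A$. Every individual dies at rate 1 and gives birth onto each vacant neighbor in $B_K$ at rate at least $\lambda_1$. Hence

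$$
\mathcal LV(A)\le QV(A),\qquad A\subset B_K, \tag{4.2}
$$

where $\mathcal L$ acts on $\xi$ and $Q$ acts on $A$. Put $g_t(A)=P(\xi_t\equiv0\text{ on }A)-w(A)$. This is nonpositive if $t=0$ or $A\not\subset B_K$. For $A\subset B_K$, (4.1) and (4.2) give $g_t'(A)\le Qg_t(A)$. By comparison,

$$
P(\xi_t\equiv0\text{ on }A)\le w(A). \tag{4.3}
$$

Next let $I_x$ be the indicator that $\xi(x)=2$. For $A\subset B_K$ and $x\in B_K\setminus A$,

$$
\mathcal L\big(I_xV(A)\big)=I_x\,\mathcal LV(A)-I_xV(A)+\lambda_2\sum_{z\sim x}I_zV(A\cup\{x\}). \tag{4.4}
$$

If $x\in S(y)\setminus\{y\}$, then its neighbors lie in $S(y)$ and $\sum_{z\sim x}h(z)=2\sqrt d\,h(x)$. Our hypothesis says that $2\sqrt d\,\lambda_2\theta\le1$, so for $x\notin A$,

$$
-h(x)w(A)+\lambda_2\sum_{z\sim x}h(z)\,w(A\cup\{x\})\le0. \tag{4.5}
$$

For $x\in S(y)$ and finite $A$, put

$$
G_t(x,A)=P(\xi_t(x)=2,\ \xi_t\equiv0\text{ on }A)-h(x)w(A).
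$$

This is nonpositive when $x=y$, by (4.3). It is also nonpositive when $t=0$, $x\in A$, $x\notin B_K$ or $A\not\subset B_K$, since the probability then vanishes. For the finitely many remaining pairs $(x,A)$, (4.1), (4.2), (4.4) and (4.5) give

$$
G_t'(x,A)\le QG_t(x,\cdot)(A)-G_t(x,A)+\lambda_2\sum_{z\sim x}G_t(z,A\cup\{x\}).
$$

By comparison, $G_t\le0$. Taking $A=\varnothing$ yields $P(\xi_t(x)=2)\le h(x)$, while (4.3) yields $P(\xi_t(x)=0)\le\theta$. Together these give (1.3). $\square$

**REMARK.** The conflict with [1] can be traced to the rule $\Psi$ in equation (2.2) of that paper. Take distinct sites $a\sim b\sim x$ with initial states $2,1,0$. Suppose the only marks at these sites are a plain arrow from $a$ to $b$, followed by a 2-arrow from $b$ to $x$. Then $b$ keeps its 1 and $x$ stays vacant. The rule $\Psi$, however, passes over the blocked ancestor $b$ and assigns to $x$ the 2 found at $a$. Assertion (4.10) of [1] relies on this feature of the rule, whereas the proof of Theorem 1 there makes no essential use of it.

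## References

[1] Cox, J. T. and Schinazi, R. B. (2009). Survival and coexistence for a multitype contact process. *Ann. Probab.* **37** 853–876.

[2] Durrett, R. and Neuhauser, C. (1997). Coexistence results for some competition models. *Ann. Appl. Probab.* **7** 10–45.

[3] Durrett, R. and Schinazi, R. (1995). Intermediate phase for the contact process on a tree. *Ann. Probab.* **23** 668–673. (The single-type precursor of Theorem 1.)

[4] Harris, T. E. (1978). Additive set-valued Markov processes and graphical methods. *Ann. Probab.* **6** 355–378.

[5] Liggett, T. M. (1999). *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer, Berlin.

[6] Louidor, O., Tessler, R. J. and Vandenberg-Rodes, A. (2014). The Williams–Bjerknes model on regular trees. *Ann. Appl. Probab.* **24**. arXiv:1211.5694.

[7] Madras, N. and Schinazi, R. (1992). Branching random walks on trees. *Stochastic Process. Appl.* **42** 255–267.

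[8] Mountford, T., Barrios Pantoja, P. L. and Valesin, D. (2019). The asymmetric multitype contact process. *Stochastic Process. Appl.* **129**. arXiv:1803.01533.

[9] Neuhauser, C. (1992). Ergodic theorems for the multitype contact process. *Probab. Theory Related Fields* **91** 467–506.

[10] Pemantle, R. (1992). The contact process on trees. *Ann. Probab.* **20** 2089–2116.

[11] Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.

[12] Zhang, Y. (1996). The complete convergence theorem of the contact process on trees. *Ann. Probab.* **24** 1408–1443.
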